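# Density-constrained chemotaxis converges to Hele-Shaw flow without the energy convergence assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Mellet and Wu derived the Hele-Shaw flow with surface tension from a density-constrained Keller–Segel system, assuming that no energy is lost in the limit. We prove this assumption for as long as the limit problem has a regular solution, and we give convergence rates. For droplets of any topology away from the wall, in any dimension, the rate is $O(\varepsilon)$. For arbitrary data and all times, we show that every limit solves the Hele-Shaw problem up to a stress controlled by the lost energy.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain. Put $d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$, and $n=-\nabla d_\Omega$ near $\partial\Omega$. Fix $\mu\ge0$ and $a\in[0,\infty]$. We study
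$$\partial_t\rho+\operatorname{div}(\rho v)=0,\quad \rho v=\varepsilon^{-1}\rho\nabla\phi-\nabla(p+\mu\rho),\quad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\tag{1.1}$$
with $\rho v\cdot n=0$ on $\partial\Omega$, where
$$\phi-\varepsilon^2\Delta\phi=\rho\ \text{ in }\Omega,\qquad \varepsilon\partial_n\phi+a\phi=0\ \text{ on }\partial\Omega.\tag{1.2}$$
For $a=\infty$ the boundary condition is $\phi=0$, and boundary terms $a\phi^2$ are read as $0$.

This is the system of [KMW] with $\sigma=1$. Their general case reduces to it, with $a=\alpha/(\sqrt\sigma\beta)$, by rescaling $\phi,\varepsilon,t,p,\mu$. The energies are
$$J_\varepsilon(\rho)=\frac1{2\varepsilon}\int_\Omega\rho(1-\phi),\qquad F_\varepsilon(\rho)=J_\varepsilon(\rho)+\mu\int_\Omega\rho\log\rho,$$
$$J_0(\chi)=\frac14\int_\Omega|D\chi|+\frac\gamma4\int_{\partial\Omega}\chi,\qquad \gamma=\min\Big(1,\frac{2a}{1+a}\Big).$$
Our $\gamma$ has the opposite sign to that of [KMW].

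We use the following existence theorem ([KMW, Theorem 1.2], [KMW2]). For every $0\le\rho_{in}\le1$ there is a unique weak solution, with $\rho$ weakly continuous in time and $p\in L^2_tH^1_x$. It satisfies
$$F_\varepsilon(\rho(t))+\int_0^t\!\!\int_\Omega\rho|v|^2\le F_\varepsilon(\rho_{in})\qquad\text{for all }t>0.\tag{1.3}$$
In particular $J_\varepsilon(\rho(t))\le J_\varepsilon(\rho_{in})+\mu|\Omega|$.

The limit problem concerns a set $E(t)$ with free boundary $\Sigma(t)$, outer normal $\nu$, mean curvature $\kappa$ and normal velocity $V$:
$$\begin{gathered}\Delta q=0\text{ in }E,\qquad q=\kappa/4,\quad V=-\partial_\nu q\ \text{ on }\Sigma,\\ \partial_nq=0\text{ on }\overline E\cap\partial\Omega,\qquad \nu\cdot n=\gamma\text{ on }\Sigma\cap\partial\Omega.\end{gathered}\tag{1.4}$$

### 1.2 Previous results

The main theorem of [KMW] gives subsequential convergence of $\rho^\varepsilon$ to a characteristic function $\chi$. It identifies $\chi$ as a weak solution of (1.4) under the assumption
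$$\int_0^TJ_\varepsilon(\rho^\varepsilon)\,dt\longrightarrow\int_0^TJ_0(\chi)\,dt.\tag{EA}$$
The result has been extended to nonlinear diffusion by Mellet [M], to a fully parabolic system by Rozowski [R], and to several species by Jang and Mellet [JM] in 2026. All three assume (EA), as do the related results [JKM, KL]. To my knowledge, (EA) has not been proved for any of these Keller–Segel models, even for smooth data and short times, and no rate is known.

Unconditional results exist for different problems. The constant-mobility Cahn–Hilliard equation converges to the two-phase Mullins–Sekerka flow [ABC, C], and that flow has weak–strong uniqueness for $d=2,3$ [FHLS2]. Chambolle and Laux [CL] use varifolds to pass to the limit in a sharp-interface time discretization of the one-phase flow.

### 1.3 New results

A *regular solution* of (1.4) on $[0,T]$ is given by functions $s\in C^4$ and $q\in C^3$ on $\overline\Omega\times[0,T]$ with the following properties: $E(t)=\{s(\cdot,t)<0\}$, $\Sigma(t)=\{s(\cdot,t)=0\}\ne\emptyset$, $\nabla s\neq0$ on $\Sigma$, and (1.4) holds. Outside $E$, the function $q$ is an arbitrary extension. We consider two cases.

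* **Case I.** $\overline{E(t)}\subset\Omega$ for all $t$, and $s,q\in C^\infty$. Here $a\in[0,\infty]$ is arbitrary.
* **Case II.** $a<1$, that is, $\gamma<1$. Here $E(t)$ may touch the wall.

**Theorem A.** *Let $\chi=1_E$ be a regular solution on $[0,T]$, and let $\rho^\varepsilon$ solve (1.1)–(1.2). Put*
$$\delta_\varepsilon=\|\rho^\varepsilon_{in}-\chi(0)\|_{L^1}+\big(J_\varepsilon(\rho^\varepsilon_{in})-J_0(\chi(0))\big)_+,$$
$$\mathrm{Err}_\varepsilon=\sup_{[0,T]}\Big(\|\rho^\varepsilon-\chi\|_{L^1}+\|\phi^\varepsilon-\chi\|_{L^1}+|J_\varepsilon(\rho^\varepsilon)-J_0(\chi)|\Big)+\Big(\int_0^T\!\!\int_\Omega\rho^\varepsilon|v^\varepsilon+\nabla q|^2\Big)^{1/2}.$$
*There are $c,C,\theta>0$, depending only on $\Omega,a,\mu,T,s,q$, such that for $\varepsilon+\delta_\varepsilon\le c$,*
$$\mathrm{Err}_\varepsilon\le C(\varepsilon+\sqrt{\delta_\varepsilon})\ \text{ in Case I},\qquad \mathrm{Err}_\varepsilon\le C(\varepsilon+\delta_\varepsilon)^\theta\ \text{ in Case II}.$$
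*For the data $\rho_{in}^\varepsilon=\chi(0)$ of [KMW], $\delta_\varepsilon\le C\varepsilon^2$ in Case I and $\delta_\varepsilon\le C\varepsilon$ in Case II. Hence the whole family converges, and (EA) holds. In Case I the resulting bound $\mathrm{Err}_\varepsilon\le C\varepsilon$ is optimal, because $\|\phi^\varepsilon-\chi\|_{L^1}\ge c\varepsilon$.*

The second theorem needs no regular solution. For $\chi\in BV(\Omega;\{0,1\})$ and a symmetric matrix field $S$, let
$$\mathcal S_0(\chi;S)=\frac14\int_\Omega\nu\cdot S\nu\,|D\chi|+\frac\gamma4\int_{\partial\Omega}\chi\,n\cdot Sn.$$
We write $\nabla^sB$ for the symmetric gradient.

**Theorem B.** *Let $a\in[0,\infty]$, $T<\infty$ and $\sup_\varepsilon J_\varepsilon(\rho^\varepsilon_{in})<\infty$. Along a subsequence:*

* *$\rho^\varepsilon(t)\to\chi(t)\in BV(\Omega;\{0,1\})$ in $L^1$, uniformly on $[0,T]$;*
* *$\rho^\varepsilon v^\varepsilon\rightharpoonup\chi v$ in $L^2$, and $\partial_t\chi+\operatorname{div}(\chi v)=0$ with no flux;*
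* *$J_\varepsilon(\rho^\varepsilon)\overset*\rightharpoonup J_0(\chi)+\mathfrak d$ in $L^\infty(0,T)$, with $\mathfrak d\ge0$.*

*Moreover, there are symmetric matrix-valued measures $R_t$ on $\overline\Omega$ such that, for a.e. $t$ and all smooth divergence-free $B$ tangent to $\partial\Omega$,*
$$J_0(\chi(t))+\mathfrak d(t)+\int_0^t\!\!\int_\Omega\chi|v|^2\le\limsup_{\varepsilon\to0} J_\varepsilon(\rho^\varepsilon_{in}),$$
$$\int_\Omega\chi v\cdot B=\mathcal S_0(\chi;\nabla^sB)+\int_{\overline\Omega}\nabla^sB:dR_t,\qquad |R_t|(\overline\Omega)\le C\,\mathfrak d(t)\log\Big(2+\frac1{\mathfrak d(t)}\Big).$$

Under (EA) we have $\mathfrak d=0$ and $R=0$. This recovers the weak formulation of [KMW], with the pressure eliminated.

**Scope.**

1. (EA) is false for some data. If $a>1$, then $\rho\equiv1$ is a solution, and $J_\varepsilon(1)\to\frac14\frac{2a}{1+a}|\partial\Omega|>J_0(1)$ by [KMW, Proposition 1.4].
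2. Theorem A says more than (EA) combined with [KMW]. A motionless spherical shell satisfies their weak formulation, whereas the classical solution moves. Theorem A selects the classical solution.
3. In Case I, short-time existence of smooth solutions is classical [ES, P]. At contact lines, the stated regularity is a hypothesis on the limit problem. It is restrictive for $0<a<1$, where the angle is obtuse and corner singularities are expected. Such solutions, wall contact with $a\ge1$, and times after a singularity are covered only by Theorem B.

**Method and credit.** We use relative energies built from a calibration $\xi$, following [FH, FHLS1, FLS], with the boundary condition on $\xi$ from [HL]. The formula (2.1) for the energy and the function $\Psi$ below come from [KMW].

The main obstacle is the failure of equipartition of energy, which is a priori bounded only by the square root of the relative energy. The same obstacle appears for Navier–Stokes/Allen–Cahn in [AFM]. We overcome it, up to a logarithm, by an exact consequence of (1.2), Lemma 2.1. Away from the wall we remove the logarithm by a subadditivity argument in the spirit of [EO].

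## 2. Pointwise identities

In Sections 2–4, $0\le\rho\le1$, $\phi$ solves (1.2), $J_\varepsilon(\rho)\le K$, and $\varepsilon$ is small. Then $0\le\phi\le1$ and $\phi\in W^{2,k}$ for all $k<\infty$.

For $\tau\in[0,1]$ let $m(\tau)=\min(\tau,1-\tau)$, with the convention $m'(\frac12)=1$, and let $\Psi(\tau)=4\int_0^\tau m$. In spatial formulas, functions of $\tau$ are evaluated at $\phi$. Put
$$\psi=\Psi(\phi),\qquad \iota=1_{\{\phi>1/2\}},\qquad r=|\rho-\iota|\,|\phi-\tfrac12|.$$
Testing (1.2) with $\phi$ gives
$$\begin{gathered}J_\varepsilon(\rho)=\int_\Omega e+\frac a2\int_{\partial\Omega}\phi^2,\\ e=\frac\varepsilon2|\nabla\phi|^2+\frac{(1-\rho)\phi^2+\rho(1-\phi)^2}{2\varepsilon}=\frac\varepsilon2|\nabla\phi|^2+\frac{m^2}{2\varepsilon}+\frac r\varepsilon.\end{gathered}\tag{2.1}$$
For fixed $\rho$, the function $\phi$ minimizes this expression. We have
$$\begin{gathered}|\nabla\psi|\le4e,\qquad|\rho-\psi|\le4\varepsilon e,\qquad\min(\psi,1-\psi)=2m^2\le4\varepsilon e,\\ \int_\Omega m\le8K\varepsilon,\qquad\int_\Omega|\rho\log\rho|\le C\sqrt\varepsilon.\end{gathered}\tag{2.2}$$
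The second bound uses $\Psi(\tau)\le2\tau^2$ and $1-\Psi(\tau)\le2(1-\tau)^2$. For the fourth, test (1.2) with $1-\phi$ and use $\partial_n\phi\le0$ to get
$$\int\phi(1-\phi)\le\int\rho(1-\phi)+\varepsilon^2\int|\nabla\phi|^2\le4K\varepsilon.$$
The last bound follows from $|\rho\log\rho|^2\le\rho(1-\rho)\le2\varepsilon e$.

### The momentum balance

Define
$$\mathcal S_\varepsilon(\rho;S)=\varepsilon\int_\Omega\nabla\phi\cdot S\nabla\phi+\frac a2\int_{\partial\Omega}\phi^2\,n\cdot Sn,\qquad \pi=p+\mu\rho-\frac{\phi^2}{2\varepsilon}-\frac\varepsilon2|\nabla\phi|^2.$$
For solutions of (1.1)–(1.2),
$$\rho v=-\nabla\pi-\operatorname{div}(\varepsilon\nabla\phi\otimes\nabla\phi).\tag{2.3}$$
If $B\cdot n=0$ and $\operatorname{div}B=0$ on $\partial\Omega$, it follows that
$$\int_\Omega\rho v\cdot B=\mathcal S_\varepsilon(\rho;\nabla^sB)+\int_\Omega\pi\operatorname{div}B.\tag{2.4}$$
Indeed, the boundary term is
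$$-\int_{\partial\Omega}\varepsilon\partial_n\phi\,B\cdot\nabla\phi=-\frac a2\int_{\partial\Omega}\phi^2\operatorname{div}_{\partial\Omega}B,$$
and $\operatorname{div}_{\partial\Omega}B=-n\cdot\nabla^sB\,n$.

### The relative energy density

For a Lipschitz field $\xi$ with $|\xi|\le1$, put
$$Z=\varepsilon\nabla\phi+m\xi,\qquad z=m+\varepsilon\xi\cdot\nabla\phi,\qquad e_\xi=e+\tfrac14\xi\cdot\nabla\psi,\qquad e_\xi^0=e_\xi-r/\varepsilon.$$
Then
$$2\varepsilon e^0_\xi=|Z|^2+(1-|\xi|^2)m^2\ge z^2,\qquad(1-|\xi|)e\le e_\xi\le2e.\tag{2.5}$$
The quantity $mz/\varepsilon$ measures the failure of equipartition.

**Lemma 2.1.** *For every Lipschitz, piecewise $C^1$ function $h$ on $[0,1]$,*
$$\frac{m^2h'z}\varepsilon=-\operatorname{div}(mhZ)+m^2h\operatorname{div}\xi+2(m'h+mh')e^0_\xi-\frac{mh}\varepsilon(\rho-\iota)\quad\text{a.e.}\tag{2.6}$$

*Proof.* Since $\phi-\iota=m'm$, equation (1.2) gives
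$$\operatorname{div}Z=\frac{m'z-(\rho-\iota)}\varepsilon+m\operatorname{div}\xi.$$
Also $\nabla\phi\cdot Z=2e^0_\xi-mz/\varepsilon$. Insert both into
$$\operatorname{div}(mhZ)=(m'h+mh')\nabla\phi\cdot Z+mh\operatorname{div}Z.\qquad\square$$

For $0<\lambda\le\frac14$ let $h_\lambda(\tau)=\int_{1/2}^\tau1_{\{m>\lambda\}}/m$. This function is odd about $\frac12$, and
$$m'h_\lambda=-|h_\lambda|,\qquad|h_\lambda|\le|\log\lambda|,\qquad m|h_\lambda|\le m\log\tfrac1{2m}\le\min(|\tau-\tfrac12|,\sqrt m).$$
On $\{m\le\lambda\}$ we have $m|z|/\varepsilon\le e_\xi+\lambda m/\varepsilon$. Hence (2.6) gives, with an absolute constant,
$$\frac{mz}\varepsilon=-\operatorname{div}(mh_\lambda Z)+m^2h_\lambda\operatorname{div}\xi-2|h_\lambda|e_\xi^0+O\Big(e_\xi+\frac{\lambda m}\varepsilon\Big).\tag{2.7}$$

### Linearizing the stress

Call a triple of Lipschitz fields $(\xi,S,Y)$ *admissible* if $|\xi|\le1$, $S$ is symmetric with operator norm $|S|\le1$, and
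$$|u\cdot Su-Y\cdot u|\le1-\xi\cdot u\qquad\text{for all unit vectors }u.$$
The model choice of $Y$ is
$$Y[\xi,S]=(1+|\xi|^2)S\xi-(\xi\cdot S\xi)\xi.$$
For this choice,
$$u\cdot Su-Y[\xi,S]\cdot u=(u-\xi)\cdot S(u-\xi)+(1-|\xi|^2)\,u\cdot S\xi-(1-\xi\cdot u)\,\xi\cdot S\xi.$$
Since $|u-\xi|^2+1-|\xi|^2=2(1-\xi\cdot u)$, we get
$$|u\cdot Su-Y[\xi,S]\cdot u|\le3|S|(1-\xi\cdot u).\tag{2.8}$$

**Lemma 2.2.** *For an admissible triple, with an absolute constant,*
$$\varepsilon\nabla\phi\cdot S\nabla\phi=-\tfrac14Y\cdot\nabla\psi-(\xi\cdot S\xi)\frac{mz}\varepsilon+O(e_\xi).$$

*Proof.* Write $\varepsilon\nabla\phi=-wu$ with $w\ge0$ and $|u|=1$. Then
$$2\varepsilon e_\xi^0=(w-m)^2+2mw(1-\xi\cdot u).$$
Since $w^2\le(w-m)^2+2mw$, also $w^2|u-\xi|^2\le C\varepsilon e_\xi$. Therefore
$$w^2u\cdot Su=mw\,u\cdot Su+w(w-m)\,u\cdot Su=mw\,Y\cdot u+w(w-m)\,\xi\cdot S\xi+O(\varepsilon e_\xi).$$
Finally, $w(w-m)=(w-m)^2+mw(1-\xi\cdot u)-mz$. $\square$

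## 3. The stress estimate up to the wall

**Proposition 3.1.** *Let $(\xi,S,Y)$ be admissible, with $\xi\cdot n=\gamma$ and $Y\cdot n=\gamma\,n\cdot Sn$ on $\partial\Omega$. There are constants $C_0=C_0(\Omega,a,K)$ and $C_1$, the latter depending also on the Lipschitz norms of the triple, such that*
$$\mathcal E:=J_\varepsilon(\rho)-\frac14\int_\Omega\rho\operatorname{div}\xi+C_1\sqrt\varepsilon$$
*satisfies, for all $\lambda\in(0,\frac14]$,*
$$\sqrt\varepsilon+\int_{\{d_\Omega>2\sqrt\varepsilon\}}e_\xi\le C_0\mathcal E,\qquad\Big|\mathcal S_\varepsilon(\rho;S)-\frac14\int_\Omega\rho\operatorname{div}Y\Big|\le C_0\big(|\log\lambda|\,\mathcal E+\lambda\big).$$

*Proof.* We write $\simeq$ for equality up to $C\sqrt\varepsilon$, where $C$ may depend on the Lipschitz norms. Such errors are absorbed by enlarging $C_1$. Put $L=|\log\lambda|\ge1$.

*Step 1: separating the wall layer.* Choose $\eta\in(\sqrt\varepsilon,2\sqrt\varepsilon)$ with
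$$\int_{\{d_\Omega=\eta\}}\varepsilon e\le K\sqrt\varepsilon.\tag{3.1}$$
Let $\Omega_i=\{d_\Omega>\eta\}$ and $\Omega_w=\{d_\Omega<\eta\}$. For $y\in\partial\Omega$ put $\phi_0(y)=\phi(y)$ and $\phi_\eta(y)=\phi(y-\eta n)$, and define $\psi_0,\psi_\eta$ likewise. Let $W=\{\phi_\eta>\frac12\}\subset\partial\Omega$.

By (2.2) and (3.1), $\int_{\partial\Omega}|\psi_\eta-1_W|\simeq0$. So for Lipschitz $X$,
$$\begin{aligned}-\int_{\Omega_i}X\cdot\nabla\psi&\simeq\int_\Omega\rho\operatorname{div}X-\int_WX\cdot n,\\-\int_{\Omega_w}X\cdot\nabla\psi&\simeq\int_{\partial\Omega}(1_W-\psi_0)X\cdot n.\end{aligned}\tag{3.2}$$
Let $\tilde\xi=\xi$ in $\Omega_i$ and $\tilde\xi=n$ in $\Omega_w$. In the rest of this proof, $z$ and $Z$ are formed with $\tilde\xi$. By (3.2),
$$J_\varepsilon(\rho)-\frac14\int_\Omega\rho\operatorname{div}\xi\simeq\int_\Omega e_{\tilde\xi}+\int_{\partial\Omega}b,\qquad b=\frac a2\phi_0^2-\frac{\psi_0}4+\frac{1-\gamma}41_W.$$
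If $a=\infty$, then $b$ and all the wall terms below vanish. In discussing these terms we therefore assume $a<\infty$.

On $W$ we have $b=b_1(\phi_0)$, where $b_1(\tau)=\frac a2\tau^2-\frac14\Psi(\tau)+\frac{1-\gamma}4$ and $b_1'=a\tau-m$.

* If $a\ge1$, then $b_1=\frac{a-1}2\tau^2+(\tau-\frac12)_+^2$.
* If $a<1$, put $\tau_*=\frac1{1+a}>\frac12$. Then $b_1=\frac{1+a}2(\tau-\tau_*)^2$ on $[\frac12,1]$, and $b_1$ decreases on $[0,\frac12]$. So $b_1\ge c(\tau-\tau_*)^2$.

For $y\notin W$, integrate $e_n\ge\frac12n\cdot\nabla\psi$ along the normal segment to get
$$\frac34\int_0^\eta e_n(y-ln)\,dl+b(y)\ge\frac{\psi_0}8+\frac a2\phi_0^2-\frac38\psi_\eta.$$
Normal coordinates have Jacobian $1+O(\eta)$, and $\psi_0\ge\phi_0^2$. We conclude that
$$\sqrt\varepsilon+\int_\Omega e_{\tilde\xi}+\int_{\partial\Omega}|b|+\int_{\partial\Omega\setminus W}\phi_0^2\le C_0\mathcal E.\tag{3.3}$$
This proves the first assertion.

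*Step 2: linearization.* Let $f=\tilde\xi\cdot S\tilde\xi$. Apply Lemma 2.2 to $(\xi,S,Y)$ in $\Omega_i$, and to $(n,S/3,Y[n,S]/3)$ in $\Omega_w$. Note that $Y[n,S]\cdot n=f$. By (3.2) and the boundary condition on $Y$,
$$\mathcal S_\varepsilon(\rho;S)\simeq\frac14\int_\Omega\rho\operatorname{div}Y+\int_{\partial\Omega}bf-\int_\Omega f\frac{mz}\varepsilon+O\Big(\int_\Omega e_{\tilde\xi}\Big).$$
It remains to bound $\int fmz/\varepsilon$.

*Step 3: the interior.* Multiply (2.7) by $f$ and integrate by parts in $\Omega_i$. We have $m^2+m|Z|\le C\varepsilon e$. So the terms containing $\nabla f$ or $\operatorname{div}\xi$ are $O(L\varepsilon)$, and by (3.1) the boundary term is $O(L\sqrt\varepsilon)$. The other terms are at most $C_0(L\mathcal E+\lambda)$ in absolute value, by (3.3) and (2.2).

*Step 4: the layer.* If $a\ge1$, put $h=h_\lambda$.

If $a<1$, fix $\tau_1\in(\frac12,\tau_*)$ and a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[\tau_1,1]$. Put $h=h_\lambda-h_\lambda(\tau_*)\zeta$.

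Combining (2.7) with (2.6) for $\zeta$ gives
$$\frac{mz}\varepsilon=-\operatorname{div}(mhZ)+m^2h\operatorname{div}n+h_\lambda(\tau_*)\frac{m^2\zeta'z}\varepsilon+O\Big(Le_n+\frac{\lambda m}\varepsilon\Big),$$
where the third term is absent if $a\ge1$. Multiply by $f$ and integrate over $\Omega_w$. Compared with Step 3, there are two new terms.

The first is the wall term. On $\partial\Omega$ we have $Z\cdot n=-b_1'(\phi_0)$, and
$$|mh\,b_1'|\le C_0L\min(\tau^2,b_1).$$
The bound by $\tau^2$ is immediate, and it implies the bound by $b_1$ if $a>1$. For $a\le1$, use that $mh$ is $C_0L$-Lipschitz and vanishes at $\frac1{1+a}$, together with the formulas for $b_1$. By (3.3), the wall term is at most $C_0L\mathcal E$.

The second is the term with $\zeta'$. Put $\Theta(\tau)=\int_0^\tau m\zeta'$. Since $m^2/\varepsilon\le2e_n-2m\,n\cdot\nabla\phi$,
$$\frac{m^2\zeta'|z|}\varepsilon\le\zeta'\,\frac{z^2+m^2}\varepsilon\le C_0e_n-2n\cdot\nabla\Theta(\phi).$$
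Finally,
$$-\int_{\Omega_w}n\cdot\nabla\Theta(\phi)\simeq\int_{\partial\Omega}\big(\Theta(\phi_\eta)-\Theta(\phi_0)\big)\le\mathcal H^{d-1}(W\cap\{\phi_0<\tau_1\})\le C_0\int_Wb.$$
So this term is also at most $C_0L\mathcal E$. $\square$

### Proof of Theorem B

Let $\|\cdot\|_*$ be the norm dual to $W^{1,\infty}(\Omega)$. Compactness follows as in [KMW]. By (2.2), $\psi^\varepsilon(t)$ is bounded in $BV$, and
$$\|\rho^\varepsilon-\psi^\varepsilon\|_{L^1}+\int\psi^\varepsilon(1-\psi^\varepsilon)\le C\varepsilon.$$
By (1.3), $\rho^\varepsilon v^\varepsilon$ is bounded in $L^2$, so $\rho^\varepsilon$ is equicontinuous in $\|\cdot\|_*$. This gives the stated convergences and the continuity equation.

The form $\chi v$ of the limit flux and the energy inequality follow from lower semicontinuity of $\iint|\rho v|^2/\rho$. The entropy tends to zero by (2.2).

The measures $\mathcal S_\varepsilon(\rho^\varepsilon(t);\cdot)$ are uniformly bounded. Pass to a weak-$*$ limit in $(x,t)$, and write it as $\mathcal S_0(\chi(t);\cdot)+R_t$. Then (2.4) gives the momentum equation.

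Fix $t$, a smooth $S$ with $|S|\le\frac13$, and $\delta>0$. Choose a smooth $\xi$ with
$$|\xi|\le1,\qquad \xi=\gamma n\text{ on }\partial\Omega,\qquad\int_\Omega(1-\xi\cdot\nu)|D\chi(t)|\le\delta.$$
To do so, take a nearly optimal compactly supported field, and add $\gamma n$ cut off to a thin layer.

Let $Y=Y[\xi,S]$. The triple is admissible by (2.8), and $Y\cdot n=\gamma\,n\cdot Sn$ on $\partial\Omega$. By the Gauss–Green formula,
$$\Big|\frac14\int\chi\operatorname{div}\xi-J_0(\chi)\Big|+\Big|\frac14\int\chi\operatorname{div}Y-\mathcal S_0(\chi;S)\Big|\le\delta.$$
Apply Proposition 3.1, let $\varepsilon\to0$, and then let $\delta\to0$. For every $t$ we obtain $\liminf J_\varepsilon(\rho^\varepsilon)\ge J_0(\chi)$ and
$$\limsup_{\varepsilon\to0}\Big(|\mathcal S_\varepsilon(\rho^\varepsilon;S)-\mathcal S_0(\chi;S)|-C_0|\log\lambda|\big(J_\varepsilon(\rho^\varepsilon)-J_0(\chi)\big)\Big)\le C_0\lambda.$$
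These quantities are uniformly bounded in $t$. Fatou's lemma on arbitrary time intervals gives, for a.e. $t$,
$$\mathfrak d(t)\ge0,\qquad\Big|\int S:dR_t\Big|\le C_0\big(|\log\lambda|\,\mathfrak d(t)+\lambda\big).$$
Use countable dense sets of $S$ and $\lambda$, and let $\lambda\to\min(\mathfrak d(t),\frac14)$. $\square$

## 4. The sharp estimate away from the wall

**Proposition 4.1.** *Let $(\xi,S,Y)$ be smooth and admissible, and let it vanish on a collar $U=\{d_\Omega<r_0\}$. Suppose $\xi=\zeta\bar\nu$, where $\zeta\ge0$ is smooth and $\bar\nu$ is a smooth unit field near $\operatorname{supp}\zeta$. There are $C_1,C$, independent of $\rho$ and $\varepsilon$, such that*
$$\mathcal E:=J_\varepsilon(\rho)-\frac14\int_\Omega\rho\operatorname{div}\xi+C_1\varepsilon^2$$
*satisfies*
$$\varepsilon^2+\int_\Omega e_\xi\le2\mathcal E,\qquad\mu\int_\Omega|\rho\log\rho|\le\frac{\mathcal E}4+C\varepsilon^2,$$
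$$\Big|\mathcal S_\varepsilon(\rho;S)-\frac14\int_\Omega\rho\operatorname{div}Y\Big|\le C\Big(\mathcal E+\int_U\rho\Big).$$
*The constants are uniform over smooth compact families of such fields.*

*Proof.* Put $\mathsf E=\int e_\xi\le2K$ and $I=\int\rho\operatorname{div}\xi$.

*Step 1: cancellation.* Let $g$ be a function on $[0,1]$ with $|g|\le\sqrt m$ and $\int_0^1g=0$. Let $G(\tau)=\int_0^\tau g$. Then $|G|\le m$ and $mg=gz-\varepsilon\xi\cdot\nabla G(\phi)$. By (2.2), (2.5) and Cauchy–Schwarz, for bounded Lipschitz $f$,
$$\int|g||Z|+\Big|\int fmg\Big|\le C_f(\varepsilon\sqrt{\mathsf E}+\varepsilon^2).\tag{4.1}$$
Take $h=1$ in (2.6), and use $m=\frac12-|\phi-\frac12|$. This gives
$$\rho-\iota=2\varepsilon\big(m^2\operatorname{div}\xi-\operatorname{div}(mZ)\big)+O(\varepsilon e_\xi).$$
Also $\psi-\iota=2m'm^2$. By (4.1) with $g=m'm$, for compactly supported Lipschitz $f$,
$$\Big|\int(\rho-\psi)f\Big|\le C_f(\varepsilon\sqrt{\mathsf E}+\varepsilon^2).\tag{4.2}$$
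Taking $f=\operatorname{div}\xi$ gives
$$J_\varepsilon(\rho)-\frac I4=\mathsf E+\frac a2\int_{\partial\Omega}\phi^2+O(\varepsilon\sqrt{\mathsf E}+\varepsilon^2).\tag{4.3}$$
This proves the first assertion.

*Step 2: the entropy.* With $x=|\rho-\iota|$, for every $y\in\mathbb R$ we have
$$|\rho\log\rho|\le x(1-\log x)\le xy+\exp(-y).$$
Taking $y=\delta|\phi-\frac12|/\varepsilon$ gives $|\rho\log\rho|\le\delta e_\xi+k(\phi)$, where $k(\tau)=\exp(-\delta|\tau-\frac12|/\varepsilon)$. Moreover,
$$k\le16km^2+\exp\Big(-\frac\delta{4\varepsilon}\Big),\qquad km^2\le2\varepsilon e_\xi-2\varepsilon\,\xi\cdot\nabla\!\int_0^\phi km,\qquad\int_0^1km\le\frac\varepsilon\delta.$$
Integrating by parts yields $\int|\rho\log\rho|\le(\delta+32\varepsilon)\mathsf E+C_\delta\varepsilon^2$. Choosing $\delta$ small proves the second assertion.

*Step 3: reduction to $\mathbb R^d$.* Extend $\rho$ by zero, and let $\bar\phi=(1-\varepsilon^2\Delta)^{-1}\rho$ on $\mathbb R^d$. Let $\bar J$ and $\bar{\mathsf E}$ be the corresponding energy and relative energy.

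The difference $\phi-\bar\phi$ is bounded by $1$ and solves the homogeneous equation in $\Omega$. By comparison on balls and interior estimates,
$$|\phi-\bar\phi|\le C\exp(-cd_\Omega/\varepsilon),$$
and its gradient is exponentially small outside $U$. By (2.2) and the trace inequality on the level sets of $d_\Omega$,
$$|\bar J-J_\varepsilon(\rho)|\le\frac C\varepsilon\int_\Omega\rho\exp(-cd_\Omega/\varepsilon)\le C\Big(\int_Ue+\|\psi\|_{W^{1,1}(U)}+\varepsilon^2\Big)\le C\Big(\mathcal E+\int_U\rho\Big).$$
Here we used that $e=e_\xi$ on $U$. In particular $\bar J$ is bounded.

Since $\bar\phi$ decays exponentially, (2.1), (2.2), (2.5)–(2.7), Lemma 2.2 and Step 1 hold for it on $\mathbb R^d$, without boundary terms. By (4.3), $\bar{\mathsf E}\le C(\mathcal E+\int_U\rho)$.

We now work on $\mathbb R^d$ and drop the bars. By Lemma 2.2 and (4.2), it suffices to show, for $f=\xi\cdot S\xi$, that
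$$\Big|\int f\frac{mz}\varepsilon\Big|\le C(\mathsf E+\varepsilon^2).\tag{4.4}$$

*Step 4: a one-sided global bound.* We claim that
$$\varepsilon\int|\nabla\phi|^2-J\le C(\mathsf E+\varepsilon^2).\tag{4.5}$$
Let $\langle\cdot\rangle$ denote the average over $u\in\mathbb S^{d-1}$. Put $c_d=\langle|u_d|\rangle$ and
$$P(l)=\frac2{c_dl}\Big\langle\int\rho(x)\big(1-\rho(x+lu)\big)dx\Big\rangle.$$
The inequality $x_1(1-x_3)\le x_1(1-x_2)+x_2(1-x_3)$ on $[0,1]^3$ gives $P(l)\le P(l/2)$.

Next we show that
$$\hat P(l):=P(l)-I+Cl^2\ge0.\tag{4.6}$$
It suffices to consider small $l$. By a partition of unity, write $\xi=\sum_i\zeta_iO_i\mathbf e_d$. Here $\zeta_i\ge0$ are smooth, $\sum\zeta_i\le1$, and $O_i$ is a smooth orthogonal matrix field near $\operatorname{supp}\zeta_i$. Rotating $u$ at each point $x$ gives
$$c_dlP(l)\ge\Big\langle\int\big|\rho(x-\tfrac l2u)-\rho(x+\tfrac l2u)\big|dx\Big\rangle\ge\sum_i\big\langle\operatorname{sgn}(u_d)\big(A_{i,u}(l)-A_{i,u}(-l)\big)\big\rangle,$$
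where
$$A_{i,u}(l)=\int\zeta_i(x)\,\rho\big(x-\tfrac l2O_i(x)u\big)\,dx.$$
A change of variables shows that $A_{i,u}$ is smooth near $0$, with bounds independent of $\rho$, and that $A_{i,u}'(0)=\frac12\int\rho\operatorname{div}(\zeta_iO_iu)$. The even terms cancel, so the last sum is $c_dlI+O(l^3)$. This proves (4.6).

Let $\Gamma_t$ be the heat kernel, and let $k_j=\int_0^\infty t^{j-1}\exp(-t)\Gamma_t\,dt$ be the kernel of $(1-\Delta)^{-j}$, for $j=1,2$. Then
$$c_d\int k_1|y|=1,\qquad c_d\int k_2|y|=\frac32,\qquad2^dk_2(2y)=16\int_0^\infty t\exp(-4t)\Gamma_t(y)\,dt\le Ck_1(y).$$
Put $J^{(j)}=\frac{c_d}4\int k_j(y)|y|P(\varepsilon|y|)\,dy$. Then $J^{(1)}=J$ and $J^{(2)}=\frac1{2\varepsilon}\int(\rho-\phi^2)$. Since $\varepsilon^2\int|\nabla\phi|^2=\int(\rho\phi-\phi^2)$,
$$\varepsilon\int|\nabla\phi|^2-J=2\big(J^{(2)}-\tfrac38I\big)-3\big(J-\tfrac14I\big).$$
Using $P(l)-I\le\hat P(l/2)$ and $\hat P\ge0$, we find
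$$J^{(2)}-\tfrac38I\le\frac{c_d}4\int k_2|y|\,\hat P\Big(\frac{\varepsilon|y|}2\Big)\le C\int k_1|y|\,\hat P(\varepsilon|y|)\le C\big(|J-\tfrac14I|+\varepsilon^2\big).$$
Now (4.3) gives (4.5).

*Step 5: removing the logarithm.* Take $\lambda=\varepsilon^2$ in (2.7), and use (4.1) with $g=mh_\lambda$. For bounded Lipschitz $f$,
$$\int f\frac{mz}\varepsilon=-2\int f|h_\lambda|e_\xi^0+O(\mathsf E+\varepsilon^2).\tag{4.7}$$
Pointwise,
$$\frac{mz}\varepsilon=e_\xi-\frac{2r}\varepsilon+e-\varepsilon|\nabla\phi|^2\ge-e_\xi+e-\varepsilon|\nabla\phi|^2.$$
So (4.7) with $f=1$, together with (4.5), gives $\int|h_\lambda|e^0_\xi\le C(\mathsf E+\varepsilon^2)$. This integrand is nonnegative. Hence (4.7) with $f=\xi\cdot S\xi$ gives (4.4). $\square$

## 5. Calibration, interpolation and pressure

Fix a regular solution in Case I or II, and put $\nu=\nabla s/|\nabla s|$ near $\Sigma$. Constants below are uniform in $t\in[0,T]$.

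In Case II, $\Sigma$ is transversal to the wall because $\gamma<1$. So in both cases there is a $C^3$ field $X$ near $\Sigma$, tangent to $\partial\Omega$, with $X\cdot\nabla s=1$. For small $r_1$, its flow at fixed time identifies $\{|s|\le r_1\}$ with $\Sigma(t)\times[-r_1,r_1]$. In particular, a $C^1$ function vanishing on $\Sigma$ is $O(|s|)$, and a $C^2$ function vanishing there with its gradient is $O(s^2)$.

**Lemma 5.1.** *There are fields $\xi\in C^3$ and $B\in C^2$ on $\overline\Omega\times[0,T]$ with the following properties. Write*
$$D_t=\partial_t+B\cdot\nabla,\qquad S=\nabla^sB,\qquad Y=-D_t\xi+(\xi\cdot\nabla)B,\qquad\vartheta=\tfrac14\operatorname{div}\xi-q.$$

1. *$\xi=\nu$ on $\Sigma$, and $1-|\xi|^2\ge cs^2$.*
2. *$B=-\nabla q$ on $\overline E$, $B\cdot n=0$ on $\partial\Omega$, and $\operatorname{div}B=0$ on $\{s\le c\}\cup\{d_\Omega\le c\}$.*
3. *$|\vartheta|+|D_t\vartheta|\le C|s|$.*
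4. *For some $\Lambda$, the triple $(\xi,S/\Lambda,Y/\Lambda)$ satisfies the hypotheses of Proposition 4.1 in Case I, and those of Proposition 3.1 in Case II.*

*Proof. Construction of $\xi$.* In Case I take $\xi=\zeta(s)\nu$, where $\zeta\ge0$ is a smooth bump with small support, $\zeta(0)=1$ and $\zeta(s)\le1-cs^2$.

In Case II we need $\xi=\nu$ on $\Sigma$, $|\xi|\le1-cs^2$, and $\xi\cdot n=\gamma$ on the wall. These conditions are convex, so local constructions can be glued by a partition of unity.

* Away from $\Sigma$, use $\gamma\tilde n$, where $\tilde n$ is a smooth extension of $n$ with $|\tilde n|\le1$.
* Near interior points of $\Sigma$, use $(1-s^2)\nu$.
* Near a contact point, write $\nu=\beta n+\sqrt{1-\beta^2}\,\mathbf t$, with $\mathbf t\perp n$ a unit field. Since $(s,d_\Omega,t)$ are part of a coordinate system, there is a $C^4$ projection $\Pi$ onto the wall that preserves $s$ and $t$. The function $\tilde\beta=\beta-\beta\circ\Pi+\gamma$ equals $\gamma$ on the wall and $\beta$ on $\Sigma$. Use $\tilde\beta n+(1-\tilde\beta^2-s^2)^{1/2}\mathbf t$.

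*Construction of $B$.* Let $\alpha$ be the flux $(d-1)$-form of $-\nabla q$ on $\overline E$. It is closed, and its pullback to the wall vanishes.

In the coordinates $\Sigma\times[-r_1,r_1]$, let $T_j(y,s)=(y,-s/j)$. Extend $\alpha$ to $0<s<r_1$ by $\sum_{j=1}^4c_jT_j^*\alpha$, where $\sum_jc_j(-1/j)^k=1$ for $k=0,\dots,3$. The extension is $C^2$ and closed, and its pullback to the wall vanishes. So it defines a divergence-free tangential field.

Multiply this field by a cutoff in $s$ that equals $1$ for $s\le r_1/3$ and $0$ for $s\ge2r_1/3$. Call the result $B_1$. Then $\operatorname{div}B_1$ is $C^2$ and is supported in $\{s\ge r_1/3\}$.

In Case I take $B=B_1$. In Case II solve $\operatorname{div}(\varphi n)=\operatorname{div}B_1$ along the normals, with $\varphi=0$ on the wall. Put $B=B_1-\zeta_0(d_\Omega)\varphi n$, where $\zeta_0=1$ near $0$ and has sufficiently small support. This gives property 2.

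*Properties 3 and 4.* The derivative $D_t$ is tangent to the space-time interface, because $V=B\cdot\nu$. The nonnegative function $1-|\xi|^2$ vanishes on $\Sigma$ together with its space-time gradient. Hence $\operatorname{div}\xi=\kappa$ on $\Sigma$. So $\vartheta=D_t\vartheta=0$ there, which gives property 3.

Likewise $D_t|\xi|^2$ vanishes on $\Sigma$ with its gradient, so $D_t|\xi|^2=O(s^2)$.

On $\Sigma$ the normal evolves by $D_t\nu=-(\nabla B)^T\nu+(\nu\cdot S\nu)\nu$. Thus $\tilde Y=Y-Y[\xi,S]$ vanishes on $\Sigma$. A direct computation gives $\tilde Y\cdot\xi=-\frac12D_t|\xi|^2$. For unit vectors $u$,
$$|\tilde Y\cdot u|\le C|s||u-\xi|+Cs^2\le C(1-\xi\cdot u).$$
With (2.8), this proves admissibility.

In Case II, write $\xi=\xi'+\gamma n$ on the wall. Differentiate $\xi\cdot n=\gamma$ along $D_t$, and $B\cdot n=0$ along $\xi'$. This gives
$$Y\cdot n=\xi'\cdot(B\cdot\nabla)n-B\cdot(\xi'\cdot\nabla)n+\gamma\,n\cdot Sn=\gamma\,n\cdot Sn,$$
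because $\nabla n$ is symmetric. $\square$

The function $\vartheta$ has no useful sign. The next lemma compensates for this.

**Lemma 5.2.** *For a set $A$ of finite perimeter in $\Omega$, put*
$$\operatorname{Exc}(A)=\int_{\partial^*A\cap\Omega}(1-\xi\cdot\nu_A),\qquad M(A)=\int_{A\Delta E}|s|.$$
*For every $\delta>0$ there is $C_\delta$, independent of $A$ and $t$, such that*
$$M(A)\le\delta\operatorname{Exc}(A)+C_\delta\|1_A-\chi\|_*^2.$$

*Proof. Step 1: a flat model.* Let $Q'=(0,1)^{d-1}$, $Q=Q'\times(-1,1)$ and $H=Q\cap\{x_d<0\}$. Fix $\zeta_0\in C_c^\infty(Q')$ with integral $1$. For $A\subset Q$ with outer normal $(\nu',\nu_d)$, put $X_0=\int_{\partial^*A\cap Q}(1-\nu_d)$. We claim that
$$M_0:=\int_{A\Delta H}|x_d|\le CX_0+C\Big(\int_Q(1_A-1_H)\,\zeta_0(x')(1-|x_d|)\Big)^2.\tag{5.1}$$
Since $M_0\le1$, we may assume $X_0\le\frac14$.

Let $N_\pm(x')$ count the boundary points of the vertical slice of $A$ over $x'$ at which $\pm\nu_d>0$. Then $N_+\le N_-+1$. By the slicing theorem for $BV$ functions, $\int N_-\le X_0$. So the set of *bad* slices $\{N_-\ge1\}$ has measure at most $X_0$. The perimeter of $A$ in $Q$ is $X_0+\int(N_+-N_-)\le2$.

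Every other slice has the form $(-1,h(x'))$ with $|h|\le1$. Define
$$G=\int(1_A-1_H)\,x_d\,dx_d,\qquad g=\int(1_A-1_H)(1-|x_d|)\,dx_d.$$
On these slices, $G=h^2/2\le2g^2$. On bad slices $N_+\le2N_-$, so
$$\int_{\partial^*A\cap Q}x_d^2\le X_0+\int_{\partial^*A\cap Q}x_d^2(\nu_d)_+\le3X_0+2M_0.$$
As $|\nu'|^2\le2(1-\nu_d)$, Cauchy–Schwarz gives
$$|Dg|(Q')\le2\sqrt{X_0},\qquad|DG|(Q')\le\sqrt{2X_0(3X_0+2M_0)}.$$
By Chebyshev's inequality, $G\le32\|g\|_{L^1}^2$ on a set of measure at least $\frac12$. Poincaré's inequality now gives
$$M_0=\int G\le32\|g\|_{L^1}^2+C|DG|(Q'),\qquad\|g\|_{L^1}\le\Big|\int g\zeta_0\Big|+C\sqrt{X_0}.$$
Young's inequality yields (5.1).

*Step 2: near $\Sigma$.* Cover the space-time interface by finitely many charts in which $s$ is the last spatial coordinate. At contact points, take $d_\Omega$ as the first coordinate. For small $l$, the strip $\{|s|<l\}$ is covered, up to a null set and with bounded overlap, by boxes that are horizontal translates of $lQ$ in these charts.

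In a chart, the transformed normal $\tilde\nu$ of $A$ satisfies
$$1-\tilde\nu_d\le C|\nu_A-\nu|^2\le C(|\nu_A-\xi|^2+s^2)\le C(1-\xi\cdot\nu_A).$$
The test function in (5.1) extends by zero to a Lipschitz function. Rescaling (5.1) and summing over the boxes gives
$$\int_{(A\Delta E)\cap\{|s|<l\}}|s|\le Cl^2\operatorname{Exc}(A)+C_l\|1_A-\chi\|_*^2.$$

*Step 3: away from $\Sigma$.* The function $f=(1_A-\chi)s|s|=1_{A\Delta E}s^2$ satisfies $\|f\|_{BV}\le C(\operatorname{Exc}(A)+M(A))$. If $|A\Delta E|\le l^{3d}$, the Hölder and Sobolev inequalities give
$$\int_{(A\Delta E)\cap\{|s|\ge l\}}|s|\le l^{-1}|A\Delta E|^{1/d}\|f\|_{L^{d/(d-1)}}\le Cl^2\big(\operatorname{Exc}(A)+M(A)\big).$$
Choosing $l=l(\delta)$ small proves the lemma in this case.

Suppose instead that $|A\Delta E|>l^{3d}$. Since $M(A)\le C$, we may assume $\operatorname{Exc}(A)\le C/\delta$. By the Gauss–Green formula, the perimeter of $A$ is at most $\operatorname{Exc}(A)+C$. The compact embedding $BV\subset L^1$ then gives $\|1_A-\chi\|_*\ge c_\delta>0$, and the claim follows. $\square$

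Holes in $E$ can change volume, so $B$ cannot in general be divergence free. We therefore need a bound on the pressure in the empty region.

**Lemma 5.3.** *Let $U$ be a ball whose double $2U$ lies in $\Omega$. Suppose that (2.3) holds and that $|U\cap\{\rho<\frac12\}|\ge\frac12|U|$. Then for $\zeta\in C_c^1(U)$,*
$$\Big|\int\pi\zeta\Big|\le C\|\zeta\|_{C^1}\mathsf A,\qquad\mathsf A=\int_{2U}(e+\rho+\rho|v|),$$
*where $C$ depends only on $d$, $\mu$ and the radius.*

*Proof.* Using the Newtonian potential, define
$$\pi_0=-\Delta^{-1}\operatorname{div}\big(1_{2U}\rho v+\operatorname{div}(1_{2U}\varepsilon\nabla\phi\otimes\nabla\phi)\big).$$
The Calderón–Zygmund weak $(1,1)$ inequality gives $\|\pi_0\|_{L^{1,\infty}(2U)}\le C\mathsf A$. By duality, $|\int\pi_0\zeta|\le C\|\zeta\|_{C^1}\mathsf A$ for $\zeta\in C^1_c(2U)$.

By (2.3), $\pi-\pi_0$ is harmonic in $2U$. Test its gradient against a fixed radial mollifier, using (2.3) and the last bound. This gives $|\nabla(\pi-\pi_0)|\le C\mathsf A$ in $U$.

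On $\{\rho<\frac12\}$ we have $p=0$, so $|\pi|\le\mu\rho+2e$. By Chebyshev's inequality, $|\pi|+|\pi_0|\le C\mathsf A$ on a subset of $U$ of positive measure. Hence $|\pi-\pi_0|\le C\mathsf A$ throughout $U$, and the claim follows. $\square$

## 6. Proof of Theorem A

We drop the superscript $\varepsilon$. Let $\xi,B$ be given by Lemma 5.1.

* In Case I, let $\mathcal E(t)$ be as in Proposition 4.1, and put $\mathfrak r=\varepsilon^2$ and $\omega(x)=x$.
* In Case II, let $\mathcal E(t)$ be as in Proposition 3.1, and put $\mathfrak r=\sqrt\varepsilon$ and $\omega(x)=x\log(2+1/x)$.

Define
$$M=\int_\Omega(\rho-\chi)s=\int_\Omega|\rho-\chi||s|,\qquad N=\|\rho-\chi\|_*,\qquad D=\int_\Omega\rho|v-B|^2.$$
The two propositions, with $\lambda=\min(\mathcal E,\frac14)$ in Case II, and (2.2) give
$$\Big|\mathcal S_\varepsilon(\rho;S)-\frac14\int\rho\operatorname{div}Y\Big|\le C(\omega(\mathcal E)+M),\qquad\mu\int|\rho\log\rho|\le\frac{\mathcal E}4+C\mathfrak r.\tag{6.1}$$

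**Step 1: coercivity.** We show that for every $\delta>0$,
$$M\le\delta\mathcal E+C_\delta(N^2+\mathfrak r).\tag{6.2}$$

In Case I, $\int(|\nabla\psi|+\xi\cdot\nabla\psi)\le4\int e_\xi$. By the coarea formula, some set $A=\{\psi>\tau\}$ with $\tau\in(\frac14,\frac34)$ has $\operatorname{Exc}(A)\le C\mathcal E$. By (2.2), $|1_A-\rho|\le16\varepsilon e$. By (2.5), $\int s^2e\le C\mathcal E$. Therefore
$$\|1_A-\rho\|_{L^1}\le C\varepsilon,\qquad\int|1_A-\rho||s|\le C\varepsilon\sqrt{\mathcal E}.$$
Lemma 5.2 now gives (6.2).

In Case II, use instead $\hat\psi(x)=\psi(x-2\sqrt\varepsilon\,\tilde n(x))$. The inner map is a diffeomorphism from $\Omega$ onto $\{d_\Omega>2\sqrt\varepsilon\}$, and it is $O(\sqrt\varepsilon)$-close to the identity in $C^1$. Hence
$$\int(|\nabla\hat\psi|+\xi\cdot\nabla\hat\psi)\le C\mathcal E,\qquad\|\hat\psi-\psi\|_{L^1}\le C\sqrt\varepsilon.$$
So some superlevel set $A$ of $\hat\psi$ has $\operatorname{Exc}(A)\le C\mathcal E$ and $\|1_A-\rho\|_{L^1}\le C\sqrt\varepsilon$. Again Lemma 5.2 gives (6.2).

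**Step 2: the weak norm.** For $\zeta\in C^1(\overline\Omega\times[0,T])$,
$$\frac d{dt}\int\rho\zeta=\int\rho D_t\zeta+\int\rho(v-B)\cdot\nabla\zeta,\qquad\frac d{dt}\int\chi\zeta=\int\chi D_t\zeta.\tag{6.3}$$
The flow of $B$ preserves $\overline\Omega$. Taking test functions transported by this flow gives
$$N(t)\le C\bar N(t),\qquad\bar N(t):=\delta_\varepsilon+\int_0^t\sqrt D.\tag{6.4}$$

**Step 3: the relative energy inequality.** Define
$$\mathcal R=F_\varepsilon(\rho)-\int\rho q-\int\chi\vartheta=\mathcal E-C_1\mathfrak r+\mu\int\rho\log\rho+\int(\rho-\chi)\vartheta.$$
Since $\frac14\int\chi\operatorname{div}\xi=J_0(\chi)$, we have $\mathcal R(0)\le C\delta_\varepsilon$. By (6.1), (6.2) and (6.4),
$$\mathcal R\ge\tfrac12\mathcal E+M-C(\bar N^2+\mathfrak r).\tag{6.5}$$
We use the identities
$$D_t\operatorname{div}\xi=-\operatorname{div}Y+\xi\cdot\nabla\operatorname{div}B,$$
$$|v|^2+(v-B)\cdot\nabla q=|v-B|^2+(v-B)\cdot(B+\nabla q)+v\cdot B.$$
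Together with (1.3), (6.3) and (2.4), they give
$$\begin{aligned}\mathcal R(t)+\int_0^tD\le\mathcal R(0)+\int_0^t\Big[&\frac14\int\rho\operatorname{div}Y-\mathcal S_\varepsilon(\rho;S)-\int\rho(v-B)\cdot(B+\nabla q)\\&+\int(\rho-\chi)D_t\vartheta-\frac14\int\rho\,\xi\cdot\nabla\operatorname{div}B-\int\pi\operatorname{div}B\Big].\end{aligned}$$
We estimate the terms in the bracket in order.

* The first two terms are controlled together by (6.1).
* The third is at most $C\sqrt{MD}$, since $|B+\nabla q|\le Cs_+$.
* The fourth and fifth are at most $CM$, by Lemma 5.1.
* For the last, cover $\operatorname{supp}\operatorname{div}B(\cdot,t)$ by boundedly many balls of fixed radius whose doubles lie in $\{s>c/2,\ d_\Omega>c/2\}$. On that set, $\int e\le C\mathcal E$, $\int\rho\le CM$ and $\int\rho|v|\le C(M+\sqrt{MD})$. If $M\le c_0$, a small fixed constant, then Lemma 5.3 applies on each ball. A partition of unity bounds the term by $C(\mathcal E+M+\sqrt{MD})$.

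So, as long as $M\le c_0$ on $[0,t]$,
$$\mathcal R(t)+\frac12\int_0^tD\le C\delta_\varepsilon+C\int_0^t\big(\omega(\mathcal E)+M\big).\tag{6.6}$$

**Step 4: closing the estimate.** For every $\delta>0$,
$$\bar N(t)^2=\delta_\varepsilon^2+2\int_0^t\bar N\sqrt D\le\delta_\varepsilon^2+\delta\int_0^tD+\frac1\delta\int_0^t\bar N^2.$$
Put $\mathcal X=\mathcal E+M+\bar N^2+\int_0^tD$. Combining the last bound, for small $\delta$, with (6.5) and (6.6) gives
$$\mathcal X(t)\le C(\delta_\varepsilon+\mathfrak r)+C\int_0^t\omega(\mathcal X).$$
The Gronwall and Osgood lemmas yield
$$\mathcal X\le C(\delta_\varepsilon+\varepsilon^2)\ \text{ in Case I},\qquad\mathcal X\le C(\delta_\varepsilon+\sqrt\varepsilon)^{\exp(-CT)}\ \text{ in Case II}.$$
The function $M$ is continuous in time, and $M(0)\le C\delta_\varepsilon$. If $\varepsilon+\delta_\varepsilon$ is small, these bounds keep $M$ below $c_0/2$. They therefore hold on all of $[0,T]$.

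Since $|\{|s|<l\}|\le Cl$, we have $\|\rho-\chi\|_{L^1}\le C\sqrt M$. Since $|\phi-\psi|\le m$, (2.2) gives $\|\phi-\rho\|_{L^1}\le C\varepsilon$. Finally,
$$|J_\varepsilon(\rho)-J_0(\chi)|\le C(\mathcal E+N),\qquad\int\rho|v+\nabla q|^2\le2D+CM.$$
This proves the bounds on $\mathrm{Err}_\varepsilon$.

**Step 5: the data $\rho_{in}=\chi(0)$.** We use that $\phi$ minimizes (2.1). Let $\Phi(x)=\frac12\exp(-x)$ for $x\ge0$, and $\Phi(x)=1-\frac12\exp(x)$ for $x<0$.

In Case I, let $\hat s$ be the signed distance to $\Sigma(0)$. Use the competitor $\Phi(\hat s/\varepsilon)$, cut off near the wall at exponentially small cost. Its energy density is $\frac1{4\varepsilon}\exp(-2|\hat s|/\varepsilon)$. The area of $\{\hat s=l\}$ is smooth in $l$ near $0$, and its linear term integrates to zero. Hence $J_\varepsilon(\chi(0))\le J_0(\chi(0))+C\varepsilon^2$.

In Case II, let $\hat s$ be a $C^3$ defining function of $E(0)$ with $|\nabla\hat s|=1$ on $\Sigma(0)$. Use the competitor
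$$\Phi(\hat s/\varepsilon)\Big(1-\frac a{1+a}\exp(-d_\Omega/\varepsilon)\Big).$$
Up to $O(\varepsilon)$, the interface contributes $\frac14$ per unit area. The wetted wall contributes
$$\frac{a^2}{2(1+a)^2}+\frac a{2(1+a)^2}=\frac\gamma4$$
per unit area. The cross terms are bounded by $C\varepsilon^{-1}\exp(-(|\hat s|+d_\Omega)/\varepsilon)$ in $\Omega$, and by $C\exp(-|\hat s|/\varepsilon)$ on $\partial\Omega$. By transversality they integrate to $O(\varepsilon)$. Hence $\delta_\varepsilon\le C\varepsilon$.

**Step 6: optimality in Case I.** Interior estimates for (1.2) give $|\nabla\phi|\le C/\varepsilon$ near $\Sigma(t)$. On each normal segment through $\Sigma(t)$, $\chi$ jumps by $1$. So $|\phi-\chi|\ge\frac14$ on a subsegment of length $c\varepsilon$. Integrating over $\Sigma(t)$ gives $\|\phi-\chi\|_{L^1}\ge c\varepsilon$. $\square$
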